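# Non-Perturbative Effects in $c=1$ String Theory to All Orders in the Tachyon Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The matrix model predicts how the two leading non-perturbative effects of compactified $c=1$ string theory respond to a sine-Liouville perturbation. One instanton action becomes a non-trivial function of the coupling, and the other does not change. On the world sheet, the first prediction has been confirmed through second order, with the help of numerical integration. The second has remained a conjecture. We derive both from the world sheet, to all orders and for an arbitrary tachyon background. When all tachyons carry positive momentum, the ground ring gives two difference equations which determine the D-instanton action. Factorization in the closed string channel then yields the general case. The string equations of the Toda hierarchy, and the double point at which the instanton sits, come out of the calculation.

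## 1. Introduction

Closed string perturbation theory grows like $(2h)!$ at genus $h$, which signals effects of order $e^{-1/g_s}$ [1]. These are attributed to D-branes of finite action [2]. In non-critical strings the relevant branes are built from the ZZ boundary states of Liouville theory [3,4], and their contributions can be compared with exact matrix model results.

Alexandrov, Kazakov and Kutasov [5] made this comparison for $c=1$ string theory with a sine-Liouville coupling $\lambda$. From the Toda equation [6] they obtained two predictions. The action of one brane is an explicit transcendental function of $\lambda$. The action of the other is independent of $\lambda$, so that infinitely many disk amplitudes must vanish. They confirmed the first prediction in Liouville theory through order $\lambda$. They left the second open, including its simplest case, the two-point function.

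The matrix model side was later extended to general tachyon backgrounds, where instantons correspond to double points of a complex curve [7,8]. On the world sheet, progress required the string field theory treatment of open string divergences [9,10]. With it, Alexandrov, Mahajan and Sen [11] matched the instanton action through second order in the couplings, and also matched the first terms of its prefactor. Their second order action involves a disk two-point function, which they evaluated numerically. Multi-instanton amplitudes have since been computed in the unperturbed theory [12]. We know of no world sheet calculation of the perturbed action beyond second order, and of no derivation of the vanishing conjecture.

Here we obtain the following results from the world sheet.

1. For any tachyon perturbation, and to all orders in the couplings, the action of the D-instanton is the period (2.6) of the curve (2.5). For the sine-Liouville perturbation this is the function found in [5].
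2. On the other brane, every disk amplitude of $n\ge2$ tachyons vanishes.

Our main tool is the ground ring [13]. Its action on tachyons, including the contact terms produced by a tachyon background, was found in [14,15,16] and developed further in [17]. Seiberg and Shih [18] showed that ZZ branes of minimal string theory are eigenstates of the ring. At $c=1$ the two generators shift momenta by the same amount, so the unperturbed ring relations leave a periodic function undetermined. The new point is that the perturbation supplies further, incommensurate shifts. These remove the ambiguity, much as the two shift equations do in Teschner's derivation of the Liouville three-point function [19]. No assumption about growth at large momenta is needed for the disk amplitudes.

The results concern power series in the couplings, and the derivation is at the level of rigor usual in string perturbation theory. It uses four standard inputs, listed in section 2. The matrix model is not among them.

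Section 2 treats backgrounds in which all momenta are positive. Section 3 removes this restriction and derives both predictions of [5]. Section 4 contains some comments, and three appendices give the calculations used in the text.

## 2. Non-perturbative effects in chiral tachyon backgrounds

We set $\alpha'=1$ and $d^2z=dx\,dy$. The world sheet theory consists of a free scalar $X$ and Liouville theory at $b=1$, where $V_\alpha=e^{2\alpha\phi}$ has weight $\alpha(2-\alpha)$. With $\gamma(x)=\Gamma(x)/\Gamma(1-x)$, the cosmological constant $\mu$ is the limit of $\pi\mu_L\gamma(b^2)$ as $b\to1$. We add to the action

$$
\sum_k t_k\int d^2z\;T_k ,\qquad T_k=U_{|k|}\,e^{ikX},\qquad U_k=\frac{\gamma(k)}{\pi}\,V_{1-k/2}. \tag{2.1}
$$

In this normalization $T_0=\lim_{k\to0}T_k$ is the operator that couples to $\mu$. Sums written as $\sum_{k\ge0}$ include $t_0=\mu$.

Tensoring the $(1,1)$ ZZ brane with a Dirichlet or Neumann condition for $X$ gives the *D-instanton* or the *D0-brane*. Disk correlators of momentum modes are insensitive to compactification, apart from a volume factor, so we take $X$ non-compact. The winding perturbation of [5] is T-dual to $t_R=t_{-R}=t$. The duality maps the wrapped brane of [5] to the D-instanton, and the localized brane to the D0-brane.

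The open strings on the ZZ brane form the Virasoro vacuum module [3]. The D-instanton therefore has one boundary operator of weight zero, the identity, and one of weight one, which shifts its position. All others have weight at least two. Integrating out everything but the position at tree level [10,11] gives an effective action

$$
W(X;t)=2\pi\mu+\sum_k t_k\,\frac{2\sin\pi k}{k}\,\mu^{|k|/2}e^{ikX}+O(t^2). \tag{2.2}
$$

The first term fixes our normalization of the string coupling, and the second follows from the ZZ one-point function (A.1).

The higher terms in (2.2) depend on how the position is parametrized, but the critical value of $W$ does not. This value is the instanton action $S$. We rescale $t_k\to\varepsilon t_k$ and expand $S$ in $\varepsilon$ around a non-degenerate critical point $X_0$ of the linear term.

The inputs are as follows.

**(i)** Liouville correlators on the sphere and the disk are given by the bootstrap solution [3,20]. The formulae we need are in appendix A.

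**(ii)** Amplitudes are defined by their moduli integrals at small real momenta, with power divergences dropped. They are continued analytically within each *chamber*, a region in which all partial sums of momenta have fixed signs. Values on the walls of a chamber, and at other special momenta, are defined as limits.

**(iii)** A critical point of $W$ describes a conformal boundary condition in the perturbed theory. The derivative $\partial S/\partial t_q$ is the disk one-point function of $T_q$ with that boundary condition, up to a factor independent of $q$. This is the usual dictionary between conformal perturbation theory and classical open string field theory [21]. We use it for non-negative momenta only.

**(iv)** Let ${\cal A}$ be $\pi^3$ times the sphere amplitude with three operators fixed and the rest inserted as $-\int T_k$. For $k_1,\dots,k_r>0$, $K=\sum_i k_i$ and $\mu=1$, the result of Di Francesco and Kutasov [22] is

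$$
{\cal A}(k_1,\dots,k_r,-K)=(K-1)(K-2)\cdots(K-r+2). \tag{2.3}
$$

The product is empty for $r=2$. Direct world sheet checks of (2.3) can be found in [23]. We use it only in section 3.2.

### 2.1. Matrix model results

The perturbed Fermi sea is bounded by a curve in the plane of the chiral variables $x_\pm$. Write it as

$$
x_+x_-=Y(x_+)=\mu+\sum_k\tilde t_k\,x_+^k . \tag{2.4}
$$

The coefficients $\tilde t_k$ are fixed, order by order in $t$, by the string equations [24]:

$$
\begin{aligned}
x_+x_-&=\mu+\sum_{k>0}t_k\,x_+^k+(\text{negative powers of }x_+)\\
&=\mu+\sum_{k>0}t_{-k}\,x_-^k+(\text{negative powers of }x_-).
\end{aligned} \tag{2.5}
$$

The instanton corresponds to a double point, at which $Y(xe^{i\pi})=Y(xe^{-i\pi})$. Its action is the period [7,8,11]

$$
S=-i\int_{xe^{-i\pi}}^{xe^{i\pi}}x_-\,dx_+=2\pi\mu+\sum_k\tilde t_k\,\frac{2\sin\pi k}{k}\,x^k . \tag{2.6}
$$

The double point condition says that $x$ is a critical point of the right hand side.

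We call a background *chiral* if $t_k=0$ for $k<0$. In that case $\tilde t_k=t_k$, and (2.6) predicts that the first order result (2.2) is exact at the critical point. The rest of this section derives this statement.

### 2.2. Liouville analysis

Consider a chiral background with finitely many momenta $k_a$, and a probe $T_q$. We take all momenta large and positive, so that their Liouville charges are negative. We also take them *generic*, meaning that $1$, $q$ and the $k_a$ are linearly independent over the rationals. Both restrictions will be removed by analyticity.

*The bulk theory.* Suppose that $r\geq 2$ tachyons of total momentum $K$ collide. If their total Liouville charge $r-K/2$ is less than one, the lowest operator in the product is the free field one. Its weight, including the matter part, is

$$
h=1+(r-1)(K+1-r)>1 . \tag{2.7}
$$

Otherwise the spectrum starts at $h=1+K^2/4$. Hence bulk collisions are integrable for all positive momenta. The perturbed theory is conformal, and $T_q$ remains a $(1,1)$ primary without mixing.

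The generators of the ground ring are

$$
a_\pm=-\big(cb+\partial\phi\pm i\partial X\big)\big(\bar c\bar b+\bar\partial\phi\pm i\bar\partial X\big)\,V_{-1/2}\,e^{\pm iX}, \tag{2.8}
$$

where $\partial\phi\,V_{-1/2}$ stands for $-L_{-1}V_{-1/2}$. They are BRST closed, with weight zero and ghost number zero.

When $a_\pm$ collides with $r\geq1$ tachyons of total momentum $K$, the lowest operator has Liouville charge $r-(K+1)/2$. Its weight, without ghosts, is

$$
h_+=1+(r-1)(K+2-r),\qquad h_-=1+(r-2)(K+1-r). \tag{2.9}
$$

For $r=1$ there is exactly one more fusion channel, (A.4). It has weight $1+K$ for $a_+$ and weight $1$ for $a_-$. The complete list of primaries with $h\le1$ is therefore:

- for $a_+$ and $r=1$, the tachyon $T_{K+1}$;
- for $a_-$ and $r=1$, the tachyon $T_{K-1}$ and an operator of irrational weight $1-K$;
- for $a_-$ and $r=2$, the tachyon $T_{K-1}$.

A logarithmic renormalization of $a_\pm$ would require an operator of total weight $(0,0)$ and ghost number zero in these products. A BRST anomaly would require one of ghost number one. In both cases the ghosts of at least one chirality have non-negative weight, so the remaining factor would need an integer weight $\le0$. The list contains no such operator. Thus $a_\pm$ remain BRST closed to all orders.

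*The action of the ring.* A one-point function on the disk needs ghost number three, so we define

$$
F_q=q\,(\partial c-\bar\partial\bar c)\,c\bar c\,T_q . \tag{2.10}
$$

By the list above, the weight zero part of $a_+(w)F_q(0)$ receives no corrections from the background. That of $a_-(w)F_q(0)$ is corrected at first order only. The coefficients are computed in appendix B:

$$
a_+(w)F_q(0)=F_{q+1}(0)+\cdots,\qquad
a_-(w)F_q(0)=\sum_{k\ge0}t_k\,F_{q+k-1}(0)+\cdots . \tag{2.11}
$$

The omitted terms have non-zero weight and are BRST exact. Equation (2.11) is the ghost number three version of the relations in [14,15].

*Ward identities.* Take the conformal boundary condition associated with $X_0$, and consider $\langle a_\pm(w)F_q(0)\rangle$ on the disk. The derivatives of $a_\pm$ are BRST exact, so this correlator does not depend on $w$. We evaluate it in two limits.

As $w\to0$ we use (2.11). As $w$ approaches the boundary, $a_\pm$ expands in boundary operators of ghost number zero. Apart from the identity, these have weight at least $1+O(\varepsilon)$. Hence $a_\pm$ tends to a number $x_\pm$, which is a power series in $\varepsilon$ and does not depend on $q$.

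By (iii), $\langle F_q\rangle$ is proportional to $D(q)=q\,\partial S/\partial t_q$. Equating the two limits gives

$$
D(q+1)=x_+D(q),\qquad \sum_{k\ge0}t_k\,D(q+k-1)=x_-D(q). \tag{2.12}
$$

By continuity these hold for all large $q$.

At $\varepsilon=0$ we have $D(q)=2\sin(\pi q)\,\mu^{q/2}e^{iqX_0}$, so (2.12) requires $x_\pm=-\sqrt\mu\,e^{\pm iX_0}$. Appendix B reproduces this value directly from (2.8), which checks the signs and normalizations.

*Solution.* Put $x=-x_+$, with $x^q=\mu^{q/2}e^{iqX_0}(1+O(\varepsilon))$. The first equation in (2.12) says that $x^{-q}D(q)$ is antiperiodic. Order by order in $\varepsilon$ we may therefore expand

$$
D(q)=x^q\sum_{j\ {\rm odd}}d_j\,e^{i\pi jq}. \tag{2.13}
$$

With $Y(\xi)=\sum_{k\geq0}t_k\xi^k$, the second equation becomes

$$
\big[\,Y(xe^{i\pi j})-x_+x_-\big]\,d_j=0\qquad\text{for every odd } j. \tag{2.14}
$$

A product of two power series vanishes only if one factor does. Since $d_{\pm1}\ne0$ already at $\varepsilon=0$, we find

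$$
Y(xe^{i\pi})=Y(xe^{-i\pi})=x_+x_- . \tag{2.15}
$$

The brane thus sits at a double point of the curve (2.4). Equivalently, $x$ is a root of $\sum_kt_k\sin(\pi k)\,x^k=0$. This root is independent of both $\varepsilon$ and $\mu$.

Now let $|j|\ge3$ and $u_a=t_{k_a}x^{k_a}$. The bracket in (2.14) equals

$$
\sum_a u_a\big(e^{i\pi jk_a}-e^{i\pi k_a}\big),
$$

and the $u_a$ are constrained only by $\sum_au_a\sin\pi k_a=0$. For $|j|\geq3$ the function $(e^{i\pi jk}-e^{i\pi k})/\sin\pi k$ is not constant. For generic momenta and couplings the bracket is therefore non-zero for all such $j$, and $d_j=0$.

Only $d_{\pm1}$ remain. Equation (2.13) extends by analyticity to all $q>0$. As $q\to0$, the ratio $D(q)/q$ has the finite limit $\partial S/\partial\mu$. This fixes both coefficients:

$$
\frac{\partial S}{\partial t_q}=\frac{\sin\pi q}{\pi q}\;x^q\,\frac{\partial S}{\partial\mu}. \tag{2.16}
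$$

To integrate (2.16), let $S_n$ be the part of $S$ of degree $n$ in the couplings, and let $\omega=\sum_{k>0}t_k\,(2\sin\pi k/k)\,x^k$. Multiplying by $t_q$ and summing over the background gives

$$
nS_n=\frac{\omega}{2\pi}\,\partial_\mu S_{n-1}.
$$

Since $S_0=2\pi\mu$, we get $S_1=\omega$. Since $\omega$ does not depend on $\mu$, all higher terms vanish. Therefore

$$
S=\mathop{\rm ext}_x\Big[\,2\pi\mu+\sum_kt_k\,\frac{2\sin\pi k}{k}\,x^k\Big], \tag{2.17}
$$

which is the matrix model result for chiral backgrounds.

At each order in $\varepsilon$, (2.17) is an identity between expressions that are rational in the $u_a$ and meromorphic in the momenta. It therefore holds without the genericity conditions, and it can be continued in the $k_a$.

## 3. Non-perturbative effects in sine-Liouville and general tachyon backgrounds

We now allow momenta of both signs. We set $\mu=1$, as the dependence on $\mu$ follows from scaling. With this choice $U_k=U_{-k}$, so $T_k=U_ke^{ikX}$ is analytic through $k=0$. Amplitudes are nevertheless only piecewise analytic, because of the integration over moduli [22,23,25].

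### 3.1. Matrix model results

For $t_R=t_{-R}=t$ and $X_0=0$, the prediction of [5] for the D-instanton can be written as

$$
S=2\theta+\frac{2(2-R)}{R}\,\frac{a\sin R\theta}{1+(1-R)a^2}, \tag{3.1}
$$

where $a$ and $\theta$ are determined by

$$
t=a\big[1+(1-R)a^2\big]^{\frac R2-1},\qquad \sin\theta=a\sin\big((R-1)\theta\big), \tag{3.2}
$$

with $a=0$ and $\theta=\pi$ at $t=0$. In the notation of eqs. (3.16) and (3.17) of [5], one has

$$
f=RS,\qquad \phi=R\theta,\qquad e^{(2-R)X/2R}=a\sqrt{R-1},
$$

and their $\lambda\mu^{R/2-1}$ is our $t$. Appendix C shows that (3.1) is the special case of (2.5) and (2.6) for this background.

For the D0-brane the prediction is that the action does not depend on $t$. This is eq. (3.38) of [5].

### 3.2. Liouville analysis of the D-instanton

Let all momenta be small and real. Decompose the moduli space into regions labelled by trees, as in string field theory, with one closed string propagator for each cluster of colliding punctures.

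Consider a cluster of total momentum $K$. By (A.3), integrating over its size gives, for the states without oscillator excitations,

$$
G(K)=\pi^2\int_{-\infty}^\infty dP\;\frac{P^2\,f(P)}{P^2+K^2/4}. \tag{3.3}
$$

Here $f$ is the product of the correlators on the two sides of the propagator, each with an insertion of $U_{2iP}$. It is even in $P$. For small momenta the poles of the structure constants (A.2) are far from the real axis, so $f$ is analytic in the momenta and in a strip around real $P$. Excited states have denominators $P^2+K^2/4+N$ with $N\ge1$, and their contributions are analytic at $K=0$.

Let $G_+$ be the analytic continuation of $G$ from $K>0$. The poles at $P=\pm iK/2$ cross the contour when $K$ changes sign, so

$$
G(K)=G_+(K)-\Theta(-K)\,\pi^3|K|\,f(iK/2), \tag{3.4}
$$

where $\Theta$ is the step function. In the last term the intermediate state is an on-shell tachyon. We call such a propagator *cut*. For nested clusters, $f$ is jointly analytic in all the Liouville momenta, so (3.4) applies to each propagator separately.

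We use a superscript $+$ for amplitudes computed with $G_+$ on every line. They are the analytic continuations of amplitudes with positive momenta. In particular, $S^+(t)$ is given by (2.17) for momenta of either sign.

Now expand every propagator of a disk diagram using (3.4). Group the terms by their outermost cut lines, those with no other cut line between them and the boundary.

- Inside such a line, both terms of (3.4) are summed. The diagrams add up to a complete on-shell sphere amplitude.
- Outside these lines, only $G_+$ occurs. The diagrams add up to a $+$ amplitude on the disk, with each cluster replaced by a single tachyon.

The cuts thus amount to a change of couplings:

$$
S(t)=S^+(\tilde t\,),\qquad \tilde t_K=t_K+\Theta(-K)\,|K|\,N_K(t), \tag{3.5}
$$

where

$$
N_K(t)=\sum_{r\ge2}\frac1{r!}\sum_{k_1+\dots+k_r=K}{\cal A}(k_1,\dots,k_r,-K)\;t_{k_1}\cdots t_{k_r}. \tag{3.6}
$$

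To check the coefficient, note that a cluster of $r$ operators carries $r$ factors $-\int$. One is the integral over its position, and $r-2$ belong to ${\cal A}$. The last is the integral over its size, and it cancels the sign in (3.4). The factor $\pi^3$ is part of the definition of ${\cal A}$.

The same grouping applies to the sphere amplitudes in (3.6), with the leg of momentum $-K$ playing the role of the boundary. It gives $N_K(t)=N^+_K(\tilde t\,)$, where $N^+_K$ is (3.6) with ${\cal A}$ replaced by the polynomial (2.3). Define

$$
\hat t_K=\tilde t_K+K\,N^+_K(\tilde t\,)
=\sum_{r\ge1}\frac{K(K-1)\cdots(K-r+2)}{r!}\sum_{k_1+\dots+k_r=K}\tilde t_{k_1}\cdots\tilde t_{k_r}, \tag{3.7}
$$

where the numerator equals $1$ for $r=1$. The relation between $\tilde t$ and $t$ in (3.5) now reads

$$
\tilde t_K=t_K\quad(K>0),\qquad \hat t_K=t_K\quad(K<0),\qquad \tilde t_0=\hat t_0=0. \tag{3.8}
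$$

Equation (3.7) has a simple meaning. Let $y=1+\sum_k\tilde t_kx_+^k$ and $x_-=y/x_+$. Then $y=1+g(y)$, with $g(y)=\sum_k\tilde t_k\,x_-^{-k}y^k$. Lagrange inversion gives

$$
y=1+\sum_{r\ge1}\frac1{r!}\,\partial_y^{\,r-1}\big[g(y)^r\big]\Big|_{y=1}=1+\sum_K\hat t_K\,x_-^{-K}. \tag{3.9}
$$

Hence $\tilde t$ and $\hat t$ are the expansion coefficients of $x_+x_-$ in powers of $x_+$ and of $1/x_-$. The conditions (3.8) are precisely the string equations (2.5). Substituting (2.17) into (3.5) then gives the period (2.6).

Each order in $t$ has been derived for small momenta, and extends to the whole chamber by (ii). The cut term in (3.4) vanishes at $K=0$, so the result is also valid on the walls, where the sine-Liouville amplitudes lie. This establishes (2.6) for all tachyon backgrounds, and in particular (3.1) for non-integer $R$. Integer $R$ follows by continuity.

The expansion of (3.1) begins

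$$
S=2\pi+\frac{4\sin\pi R}{R}\,t+\sin(2\pi R)\,t^2+\frac{(3R-2)\sin3\pi R+3(R-2)\sin\pi R}{6}\,t^3+\cdots . \tag{3.10}
$$

The linear term was checked on the world sheet in [5], and the quadratic term numerically in [11].

We can also extract the two-point function itself. Write the quadratic term of $W$ as $\frac12\sum A(k_1,k_2)\,t_{k_1}t_{k_2}e^{i(k_1+k_2)X}$. Equation (3.5) fixes this quadratic form on the hyperplane $\sum_k t_k\sin(\pi k)e^{ikX}=0$. A quadratic form that vanishes on a hyperplane is divisible by its equation. It follows that

$$
A(k_1,k_2)={\rm sgn}(k_1+k_2)\,\sin\pi(k_1+k_2)+\xi(k_1)\sin\pi k_2+\xi(k_2)\sin\pi k_1 . \tag{3.11}
$$

The function $\xi$ reflects the freedom to reparametrize $X$. Every combination from which it cancels, such as those evaluated numerically in [11], is given in closed form by (3.11).

### 3.3. Liouville analysis of the D0-brane

Let $B_n(k_1,\dots,k_n)$ be the disk amplitude on the D0-brane, with $\sum_i k_i=0$ and the volume of $X$ removed. The derivation of (3.5) involved only closed string propagators, so it applies here too. The one-point function has zero momentum, and by (3.8) its coupling is not shifted. It is therefore enough to show that $B_n^+=0$ for $n\ge2$.

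Choose small generic positive momenta $k_1,\dots,k_{n-1}$, and keep only terms that are at most linear in each of their couplings. Set

$$
q=1-\sum_{j}k_j>0 . \tag{3.12}
$$

Then $\langle a_-(w)F_q(0)\rangle$ conserves momentum at order $t_{k_1}\cdots t_{k_{n-1}}$.

*The boundary limit.* A boundary operator of momentum $p$ on this brane has weight $p^2+N$, with $N$ a non-negative integer. Clusters of background tachyons have $0<p<1$. They generate no marginal operator, so the boundary condition stays conformal.

When $a_-$ approaches the boundary together with any subset of these tachyons, the total momentum is non-zero. All ghost number zero operators in its boundary expansion then have positive weight. Since the correlator is independent of $w$,

$$
\langle a_-(w)F_q(0)\rangle_{\rm D0}=0 . \tag{3.13}
$$

*The bulk limit.* Consider the BRST closed operator

$$
{\cal R}=a_-(w)F_q(0)-\sum_{k\geq0}t_k\,F_{q+k-1}(0), \tag{3.14}
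$$

where the operators in the sum are defined with $G_+$. By (2.11) it is BRST exact at large momenta. This local identity continues analytically to the present momenta, with one possible exception.

The term of ${\cal R}$ containing a subset $I$ of the background tachyons has momentum $\eta_I=q-1+\sum_{j\in I}k_j$. For a proper subset, $\eta_I\neq0$, and the continuation meets no singularity. For the full set, $\eta_I=0$, and the Liouville contour can be pinched at $P=0$.

After the exact lower order terms are subtracted, we are thus left with a BRST closed operator $E$ of order $t_{k_1}\cdots t_{k_{n-1}}$ and zero momentum. We now show that it does not contribute.

The total Liouville charge of $a_-$, $F_q$ and the $n-1$ tachyons is

$$
-\tfrac12+\big(1-\tfrac q2\big)+\sum_j\big(1-\tfrac{k_j}2\big)=n-1\ \ge\ 1 .
$$

Their product therefore contains no discrete terms below the continuum. The states in $E$ have real $P$ and weight $P^2+N$, where $N$ is the oscillator level. Those with $N\ge1$ are BRST exact, since $L_0$ is invertible on them. So $E$ may be taken to have no oscillator excitations.

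On such states, at zero momentum, the boundary states of the D0-brane and of the D-instanton are proportional. Hence $\langle E\rangle_{\rm D0}$ is a multiple of the one-point function of $E$ on the D-instanton.

The latter vanishes. To see this, add further generic couplings if necessary, so that the D-instanton has a non-degenerate critical point. By genericity they do not contribute to $E$ at this order. The one-point function of ${\cal R}$ is then proportional to

$$
x_-D(q)-\sum_{k\ge0}t_kD(q+k-1).
$$

We found in section 2 that $D(q)=2\sin(\pi q)\,x^q$. This function is entire, and by (2.15) it makes the expression vanish for every $q$. At the value (3.12) the $+$ amplitudes equal their limits, because (3.3) converges at $K=0$. Thus $\langle E\rangle=0$ on both branes.

*The recursion.* We now have $\langle{\cal R}\rangle_{\rm D0}=0$. Together with (3.13), this gives

$$
(q-1)\,B^+_n(q-1,k_1,\dots,k_{n-1})+\sum_j(q+k_j-1)\,B^+_{n-1}\big(q+k_j-1,\{k_i\}_{i\ne j}\big)=0. \tag{3.15}
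$$

For $n=2$ the coefficient $q+k_1-1$ is zero, so $B_2^+=0$. By induction, $B^+_n$ vanishes for all small generic positive $k_j$, and hence identically. Equation (3.5) then implies

$$
B_n(k_1,\dots,k_n)=0\qquad\text{for all } n\ge2 \tag{3.16}
$$

in every chamber, and by (ii) on the walls. For $k_i=\pm R$ this is the T-dual of the conjecture of [5].

## 4. Discussion

We have derived the actions of both elementary ZZ branes of $c=1$ string theory in an arbitrary tachyon background, to all orders in the couplings, without using the matrix model. The two branes differ in the boundary value of the ground ring. On the D0-brane this value is zero, which forces the tachyon amplitudes to vanish. On the D-instanton it is a double point of the spectral curve, and the action is the corresponding period.

The series (3.10) has a non-zero radius of convergence, since (3.2) can be solved analytically near $t=0$. For $1<R<2$, the limit $\mu\to0$ corresponds to $t\to\infty$, and at $R=3/2$ it is related to the two dimensional black hole [6]. Our derivation reaches this limit only by analytic continuation of the summed series. A direct calculation on the cigar would be an independent test.

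Two extensions are not covered by our argument. The first is the annulus prefactor, known from the matrix model [8,11]. On a circle, the annulus includes winding states, with respect to which $a_\pm$ are not local at generic radius. The second concerns the $(1,n)$ ZZ branes with $n>1$. They support boundary operators of negative weight, so the boundary limit of $a_\pm$ needs a separate analysis. Equation (2.14) suggests that the modes $j=\pm n$ should then take the place of $j=\pm1$.

## Appendix A. Correlation functions in Liouville theory

At $b=1$ the normalized one-point function on the $(1,1)$ brane is [3]

$$
\langle V_{1-k/2}\rangle=\frac{2\mu^{k/2-1}}{k\,\Gamma(k)^2},\qquad
\langle U_k\rangle=\frac{2\mu^{k/2-1}}{\pi}\,\frac{\sin\pi k}{\pi k}. \tag{A.1}
$$

The function $\Upsilon$ satisfies $\Upsilon(1+x)=\Upsilon(1-x)=\gamma(x)\Upsilon(x)$ and $\Upsilon(1)=1$. At $\mu=1$ the three-point function of [20] becomes

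$$
\langle U_{k_1}U_{k_2}U_{k_3}\rangle=\frac1{\pi^3}\,\frac{\Upsilon(1+k_1)\Upsilon(1+k_2)\Upsilon(1+k_3)}{\prod_{\pm,\pm}\Upsilon\big(1+\frac{k_1\pm k_2\pm k_3}{2}\big)}. \tag{A.2}
$$

It is even in each $k_i$, and equals $\pi^{-3}$ when $k_3=k_1+k_2$.

The sum over intermediate states is $\int\frac{dP}{4\pi}\,V_{1+iP}\otimes V_{1-iP}$. Using $\gamma(k)\gamma(-k)=-1/k^2$, one finds

$$
U_{k_1}(z)U_{k_2}(0)=\pi\int_{-\infty}^{\infty} dP\,P^2\,\langle U_{k_1}U_{k_2}U_{2iP}\rangle\,|z|^{2P^2-2+\frac12(k_1^2+k_2^2)}\,U_{2iP}(0)+\cdots, \tag{A.3}
$$

where the dots are descendants. Multiplying by the matter factor $|z|^{k_1k_2}$ and integrating over $z$ near the origin gives (3.3).

When the total Liouville charge of the colliding operators is less than one, poles cross the contour and produce discrete terms. The lowest of these is the free field product, and all other terms have higher weight.

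For the degenerate field there are just two channels:

$$
V_{-1/2}(w)\,V_{1-\frac q2}(0)=|w|^{2-q}\,V_{1-\frac{q+1}2}+\frac{\mu\,|w|^{2+q}}{q^2(q-1)^2}\,V_{1-\frac{q-1}2}+\cdots . \tag{A.4}
$$

## Appendix B. The action of the ground ring

Consider a tachyon $T_k(z)$ with holomorphic ghost number $g$. Here $g=0$ for an integrated operator, $g=1$ for $cT_k$, and $g=2$ for $c\partial c\,T_k$. In the free field channel, the holomorphic bracket in (2.8) contracts with it to give

$$
\frac{k-1+g}{w-z}\quad\text{for }a_+,\qquad\quad \frac{g-1}{w-z}\quad\text{for }a_- . \tag{B.1}
$$

The two terms of $F_q$ have $(g,\bar g)=(2,1)$ and $(1,2)$. They give equal coefficients, so we treat the first. We repeatedly use $\gamma(x+1)=-x^2\gamma(x)$.

*The operator $a_+$.* The exponentials give $|w|^2$ and the brackets give $q(q+1)/|w|^2$. Including the sign in (2.8) and the normalization of $F_q$, the coefficient is

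$$
-q\cdot q(q+1)\,\gamma(q)=(q+1)\,\gamma(q+1).
$$

This is the normalization of $F_{q+1}$.

*The operator $a_-$ alone.* The weight zero term comes from the second channel of (A.4). There the holomorphic bracket gives $(g-1-q)/w$. The coefficient is

$$
-q\cdot q(q-1)\,\frac{\mu\,\gamma(q)}{q^2(q-1)^2}=\mu\,(q-1)\,\gamma(q-1),
$$

which gives $\mu F_{q-1}$.

*The operator $a_-$ with one insertion of $-t_k\int T_k$.* The weight zero term is the free field one, and we may set $w=1$. The exponentials give $|z|^{2(q+k-2)}|1-z|^{2-2k}$. By (B.1) the brackets give

$$
\Big(1-\frac1{1-z}\Big)\Big(-\frac1{1-\bar z}\Big)=\frac{z}{|1-z|^2}.
$$

The integral over $z$, defined by analytic continuation, is a complex beta integral:

$$
\int d^2z\;z\,|z|^{2(q+k-2)}|1-z|^{-2k}=\pi\,\frac{q+k-1}{q}\,\gamma(q+k-1)\,\gamma(1-k)\,\gamma(1-q). \tag{B.2}
$$

We multiply by $t_k\,q\,\gamma(q)\gamma(k)/\pi^2$ and use $\gamma(x)\gamma(1-x)=1$. The result is $t_kF_{q+k-1}$, which completes the derivation of (2.11). At $k=0$ it reproduces the previous term, as it should.

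*The boundary value.* On the upper half plane, let $u=w-\bar w$. On the unperturbed D-instanton, (A.1) gives

$$
\langle V_{-1/2}\rangle=\frac{\sqrt\mu}{6}\,|u|^{5/2},\qquad \langle e^{\pm iX}\rangle=e^{\pm iX_0}|u|^{-1/2}.
$$

The derivative terms in (2.8) multiply the product of these by $-7/u^2$. The contraction of the two ghost currents adds $1/u^2$. Since $|u|^2=-u^2$, we obtain $a_\pm\to-\sqrt\mu\,e^{\pm iX_0}$, in agreement with (2.12).

## Appendix C. Solution of the string equations for sine-Liouville

Following [24], consider the curve

$$
x_\pm=\rho\,e^{\pm\tau}\big(1+a\,e^{\mp R\tau}\big). \tag{C.1}
$$

On it, $x_+x_-=\rho^2(1+a^2+2a\cosh R\tau)$ and $x_+^R=\rho^R\big(e^{R\tau}+Ra+O(e^{-R\tau})\big)$. Eliminating $\tau$ gives

$$
x_+x_-=\rho^2\big[1+(1-R)a^2\big]+a\rho^{2-R}x_+^R+O(x_+^{-R}). \tag{C.2}
$$

The same equation holds with $x_+$ and $x_-$ exchanged. Hence (2.5) is solved by

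$$
\mu=\rho^2\big[1+(1-R)a^2\big],\qquad t=a\rho^{2-R}.
$$

At $\mu=1$ this is the first equation in (3.2).

At $\tau=\pm i\theta$, the second equation in (3.2) says that $x_+$ is real, with phases $\pm\pi$. The values of $x_-$ at the two points also coincide. This is the double point with $X_0=0$. Finally,

$$
x_-\,\partial_\tau x_+=\mu+\rho^2a\big[e^{R\tau}+(1-R)\,e^{-R\tau}\big]. \tag{C.3}
$$

Integrating from $-i\theta$ to $i\theta$ and multiplying by $-i$ gives (3.1).
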